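\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hook}{\lrcorner\,}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Ricci-flat metrics from Jordan blocks}
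\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a nilpotent Lie group has a left-invariant Ricci-flat pseudo-Riemannian metric whenever the generic element of its Lie algebra has abelian centralizer, or has a Jordan type which is sum-free in a suitable sense. No grading or special basis is needed, and there is no bound on the dimension or the step.

It follows that Ricci-flat metrics exist on all filiform and quasi-filiform Lie algebras, all metabelian nilpotent Lie algebras with two generators, and all nilradicals of Borel subalgebras. A second construction covers every two-step nilpotent Lie algebra whose derived algebra has less than one third of the total dimension.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 17B30, 22E25, 53C50}
\footnotetext{\emph{Keywords}: Ricci-flat metric, pseudo-Riemannian metric, nilpotent Lie algebra, filiform Lie algebra, weight filtration.}
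\renewcommand{\thefootnote}{\arabic{footnote}}

Homogeneous Ricci-flat Riemannian manifolds are flat (\cite{AK}). In indefinite signature, on the other hand, Ricci-flat homogeneous metrics are so plentiful that Conti, del Barco and Rossi asked in \cite{CdBR} whether \emph{every} nilpotent Lie group has a left-invariant one. Equivalently, one asks for a Ricci-flat metric on every real nilpotent Lie algebra $\g$, where a metric is a nondegenerate scalar product and its curvature is that of the corresponding left-invariant metric.

The answer is affirmative in dimension up to $7$, and up to $9$ in the presence of a nice basis (\cite{CdBR,Conti}). In arbitrary dimension, it is affirmative for the two-step Lie algebras attached to graphs or quivers (\cite{CdBR,Mizoguchi}), for some families of parabolic nilradicals (\cite{CdBR}), for almost abelian Lie algebras and filiform Lie algebras of rank two (\cite{XY}), and when the center is large (see \cite{CdBR} and the work of Yan and Deng quoted in \cite{Conti}).

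The most general construction among these is that of \cite{Conti}. It starts from a grading or a filtration whose weights satisfy certain combinatorial conditions, and makes both $\ad\g$ and $d\g^*$ isotropic. The grading or filtration has to be found for each Lie algebra, and it need not exist: \cite{Conti} shows that the required filtrations are missing already on certain filiform Lie algebras.

In this paper we let the Lie algebra supply the weights. Write $\g'=[\g,\g]$, and call $x\in\g\setminus\g'$ \emph{regular} if every power of $\ad x$ has the largest possible rank as $x$ varies in $\g$. Regular elements form a nonempty Zariski-open set, and their common Jordan type is the characteristic sequence of \cite{AG}. We attach weights to the Jordan blocks of a regular element, and look for a metric for which $\ad x$ is close to self-adjoint. This leads to our main result.

\begin{theoremA}
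Let $x$ be a regular element of a nilpotent Lie algebra $\g$. Suppose that one of the following holds:
\begin{enumerate}
\item the centralizer of $x$ is abelian;
\item among the Jordan blocks of $\ad x$ on $\g/\R x$, there are no three distinct blocks of sizes $k$, $l$ and $k+l$.
\end{enumerate}
Then $\g$ has a Ricci-flat metric, which can be taken to be nonflat if $\rank\ad x\geq2$.
\end{theoremA}

Both conditions are special cases of a single one, given in Theorem~\ref{thm:main}. They can be verified for entire classes of Lie algebras, without any classification.

\begin{theoremB}
The following nilpotent Lie algebras have a Ricci-flat metric:
\begin{enumerate}
\item those containing an element whose centralizer has dimension at most three; in particular, all filiform and quasi-filiform Lie algebras;
\item those which are metabelian and generated by two elements;
\item those whose complexification is the nilradical of a Borel subalgebra in a complex semisimple Lie algebra.
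\end{enumerate}
\end{theoremB}

The first item includes every characteristically nilpotent filiform Lie algebra, as well as each Lie algebra for which \cite{Conti} proves that the required filtration does not exist.

The simplest way to violate the hypotheses of Theorem~A is to have blocks of sizes $1,1,2$, which is typical in step two. There we use a different argument.

\begin{theoremC}
Every two-step nilpotent Lie algebra $\g$ with $\dim\g'<\frac13\dim\g$ has a Ricci-flat metric.
\end{theoremC}

We do not settle the question of \cite{CdBR} in general, not even in step two. Our results show that a counterexample must have a nonabelian generic centralizer and three Jordan blocks of sizes $k,l,k+l$; in step two, its derived algebra must also be large.

The weights we use are those of the monodromy filtration of a nilpotent operator (see \cite[\S1.6]{Deligne}), and it is standard that a bracket preserved by the operator has nonnegative weight. The new point is that regularity forces the component of weight zero to vanish, and reduces the component of weight one to a bracket on the centralizer. If the latter vanishes too, the Ricci-flat equation can be solved by the implicit function theorem. The use of weights to make components of the Ricci tensor vanish goes back to \cite{Conti}, and is related to the null cone metrics of \cite{Hervik}. Differentiating a condition of constant rank, as we do in Lemmas~\ref{lemma:tangent} and~\ref{lemma:onto}, is in the spirit of \cite{DV}. The passage to a minimal subspace in Lemma~\ref{lemma:onto} imitates a familiar device in the theory of $p$-groups.

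\section{Regular elements and the weight of the Lie bracket}
\label{sec:weights}
In this section we determine the components of low weight of the Lie bracket. Metrics play no role yet.

For a vector space $V$, the Lie algebra $\gl(V)$ acts on $\Lambda^2V^*\otimes V$ by
\[(A\cdot\nu)(u,v)=A\nu(u,v)-\nu(Au,v)-\nu(u,Av).\]
We write $\nu_v$ for the endomorphism $\nu(v,\cdot)$, so that
\begin{equation}
\label{eqn:leibniz}
[A,\nu_v]=(A\cdot\nu)_v+\nu_{Av}.
\end{equation}

Let $x$ be a regular element of a nilpotent Lie algebra $\g$. Fix a hyperplane $\aaa$ which contains $\g'$ but not $x$. Then $\aaa$ is an ideal and $\g=\R x\oplus\aaa$. Let $\mu\in\Lambda^2\aaa^*\otimes\aaa$ be the Lie bracket of $\aaa$, and set $D=\ad x|_\aaa$. The Jacobi identity gives
\begin{equation}
\label{eqn:jacobi}
D\cdot\mu=0,\qquad \mu_v\cdot\mu=0\quad\text{for all }v\in\aaa.
\end{equation}
Regularity will only be used through the following fact.

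\begin{lemma}
\label{lemma:tangent}
For every $v\in\aaa$, the endomorphism $\mu_v$ lies in $[D,\gl(\aaa)]$.
\end{lemma}
\begin{proof}
For small $s$ the element $x+sv$ is regular. Relative to $\g=\R(x+sv)\oplus\aaa$, we have $\ad(x+sv)=0\oplus(D+s\mu_v)$. So the nilpotent endomorphisms $D+s\mu_v$ and $D$ have powers of the same ranks, and they are conjugate. The conjugacy class of $D$ is a submanifold of $\gl(\aaa)$ with tangent space $[D,\gl(\aaa)]$ at $D$, and $\mu_v$ is the velocity of a curve contained in it.
\end{proof}

Using a Jordan basis, choose $H,F\in\gl(\aaa)$ with
\[[H,D]=2D,\qquad [H,F]=-2F,\qquad [D,F]=H.\]
We do not claim that $H$ and $F$ are derivations. Every space $U$ of tensors over $\aaa$ becomes an $\mathfrak{sl}(2,\R)$-module. We denote by $U_j$ the eigenspace of $H$ with eigenvalue $j$, and call its elements of \emph{weight} $j$. We set $U_{\geq j}=\bigoplus_{i\geq j}U_i$. An element of $U_a$ annihilated by $D$ is called \emph{primitive} of weight $a$. We will use the following standard facts.
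\begin{enumerate}
\item[(W1)] The kernel of $D$ is spanned by primitive elements and contained in $U_{\geq0}$. If $u$ is primitive of weight $a$, then
\[F^{a+1}u=0,\qquad DF^ju=j(a-j+1)F^{j-1}u;\]
in particular, $F^au=0$ implies $u=0$. The elements $F^ju$, with $u$ primitive, span $U$.
\item[(W2)] $U=DU\oplus\ker F$.
\item[(W3)] $D^2\colon U_j\to U_{j+4}$ is surjective for $j\geq0$.
\item[(W4)] Weights add under tensor products and are preserved by contractions. Hence any complete contraction of an element of $U_{\geq1}$ is zero.
\end{enumerate}
Thus a Jordan block of $D$ of size $a+1$ has weights $-a,-a+2,\dotsc,a$.

Write $\mu=\sum_j\mu^j$, with $\mu^j$ of weight $j$. By \eqref{eqn:jacobi} each $\mu^j$ is primitive, so $\mu^j=0$ for $j<0$. The subspace $[D,\gl(\aaa)]$ is the sum of its homogeneous components. Applying Lemma~\ref{lemma:tangent} to homogeneous vectors, we obtain
\begin{equation}
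\label{eqn:tangent}
\mu^j_v\in[D,\gl(\aaa)]\quad\text{for all $j$ and all }v\in\aaa.
\end{equation}

\begin{lemma}
\label{lemma:zero}
The component $\mu^0$ is zero.
\end{lemma}
\begin{proof}
Being primitive of weight zero, $\mu^0$ is annihilated by both $D$ and $F$. If $Fv=0$, then $\mu^0_v$ commutes with $F$ by \eqref{eqn:leibniz}, so it vanishes by \eqref{eqn:tangent} and (W2). Again by \eqref{eqn:leibniz}, the subspace $\{v\mid\mu^0_v=0\}$ is invariant under $D$. Since it contains $\ker F$, it is all of $\aaa$.
\end{proof}

\begin{lemma}
\label{lemma:one}
If $\mu^1(u,w)=0$ for all primitive $u,w\in\aaa$, then $\mu^1=0$.
\end{lemma}
\begin{proof}
Set $\nu=\mu^1$ and $\nu'=F\cdot\nu$. By (W1), $F\cdot\nu'=0$ and $D\cdot\nu'=\nu$. We first prove that for $u$ primitive of weight $a$,
\begin{equation}
\label{eqn:string}
\nu_{F^{j+1}u}=(a-j)\,\nu'_{F^ju},\qquad 0\leq j\leq a.
\end{equation}
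This is trivial if $a=0$, so assume $a\geq1$, and consider
\[Y=\nu_{Fu}-a\,\nu'_u\in\gl(\aaa)_{a-1}.\]
By \eqref{eqn:leibniz} we have $[D,Y]=a\nu_u-a\nu_u=0$, so $Y$ is primitive, and
\begin{equation}
\label{eqn:FY}
(\ad F)^jY=\nu_{F^{j+1}u}-(a-j)\,\nu'_{F^ju}.
\end{equation}
In particular,
\[Y'=(\ad F)^{a-1}Y=\nu_{F^au}-\nu'_{F^{a-1}u}\]
commutes with $F$. The term $\nu_{F^au}$ lies in $[D,\gl(\aaa)]$ by \eqref{eqn:tangent}. So does the term $\nu'_{F^{a-1}u}$, because
\[[D,\nu'_{F^au}]=\nu_{F^au}+a\,\nu'_{F^{a-1}u}.\]
Hence $Y'=0$ by (W2), and $Y=0$ by (W1). Now \eqref{eqn:string} follows from \eqref{eqn:FY}.

Let $u,w$ be primitive of weights $a,b$, and let $p=F^iu$, $q=F^jw$, with $0\leq i\leq a$ and $0\leq j\leq b$. By \eqref{eqn:string} and skew-symmetry,
\[\nu(Fp,q)=(a-i)\nu'(p,q),\qquad \nu(p,Fq)=(b-j)\nu'(p,q).\]
Therefore
\[F\nu(p,q)=\nu'(p,q)+\nu(Fp,q)+\nu(p,Fq)=(1+a-i+b-j)\,\nu'(p,q),\]
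and the coefficient on the right is positive. So $\nu(p,q)=0$ implies $\nu'(p,q)=0$, and then $\nu(Fp,q)=\nu(p,Fq)=0$. Starting from $\nu(u,w)=0$, induction on $i+j$ gives $\nu(F^iu,F^jw)=0$ for all $i,j$. Hence $\nu=0$.
\end{proof}

These lemmas can be restated without reference to $\aaa$, $H$ or $F$. Filter the centralizer of $x$ by the subspaces
\[\cc_k=\ker\ad x\cap\im(\ad x)^{k-1},\qquad k\geq1.\]

\begin{proposition}
\label{prop:weight}
For every regular element $x$ we have $[\cc_k,\cc_l]\subset\cc_{k+l}$. If
\begin{equation}
\label{eqn:condition}
[\cc_k,\cc_l]\subset\cc_{k+l+1}\quad\text{for all }k,l\geq1,
\end{equation}
then $\mu$ lies in $(\Lambda^2\aaa^*\otimes\aaa)_{\geq2}$.
\end{proposition}
\begin{proof}
The space $\cc_k\cap\aaa$ is spanned by the primitive vectors of weight at least $k-1$. It equals $\cc_k$ for $k\geq2$, whereas $\cc_1=\R x\oplus(\cc_1\cap\aaa)$, with $x$ central in $\cc_1$.

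Let $u,w\in\aaa$ be primitive of weights $k-1$ and $l-1$. By Lemma~\ref{lemma:zero}, $[u,w]=\sum_{j\geq1}\mu^j(u,w)$, where $\mu^j(u,w)$ is primitive of weight $k+l-2+j$. Thus $[u,w]\in\cc_{k+l}$, which gives the first claim. Moreover, $[u,w]$ lies in $\cc_{k+l+1}$ if and only if $\mu^1(u,w)=0$. The second claim now follows from Lemma~\ref{lemma:one}.
\end{proof}

\section{Metrics from regular elements}
\label{sec:regular}
In this section we show that condition \eqref{eqn:condition} produces a Ricci-flat metric.

The Ricci tensor of a metric $g$ on a nilpotent Lie algebra is given by (see \cite{CR})
\begin{equation}
\label{eqn:ricci}
\ric(v,w)=\frac12g(dv^\flat,dw^\flat)-\frac12g(\ad v,\ad w).
\end{equation}
If $\{e_i\}$ is an orthonormal basis with $g(e_i,e_i)=\epsilon_i$, define
\[\langle\nu,\nu'\rangle=\sum_{i,j}\epsilon_i\epsilon_j\,g\bigl(\nu(e_i,e_j),\nu'(e_i,e_j)\bigr).\]
Denoting the Lie bracket by $\lambda$, formula \eqref{eqn:ricci} is equivalent to the moment map identity of \cite{CR},
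\begin{equation}
\label{eqn:moment}
\tr(\Ric A)=\frac14\langle A\cdot\lambda,\lambda\rangle\quad\text{for every endomorphism }A.
\end{equation}

We keep the notation of Section~\ref{sec:weights}. Given a metric $h$ on $\aaa$ and $t\neq0$, let $g_{h,t}$ be the metric on $\g$ which extends $h$ and satisfies $g_{h,t}(x,\aaa)=0$, $g_{h,t}(x,x)=t$. Let $R_h$ be the Ricci operator of the metric Lie algebra $(\aaa,h)$, and let $\dagger$ denote the adjoint relative to $h$.

\begin{lemma}
\label{lemma:extension}
The metric $g_{h,t}$ is Ricci-flat if and only if
\begin{enumerate}
\item[(R1)] $[D,D^\dagger]+2tR_h=0$;
\item[(R2)] $\tr(DD^\dagger)=0$;
\item[(R3)] $\tr(\mu_vD^\dagger)=0$ for all $v\in\aaa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x^*$ be the one-form with $x^*(x)=1$ and kernel $\aaa$. For $E\in\gl(\aaa)$, let $x^*\wedge E$ be the element of $\Lambda^2\g^*\otimes\g$ that maps $(x,v)$ to $Ev$ and vanishes on $\Lambda^2\aaa$. Such elements are orthogonal to $\Lambda^2\aaa^*\otimes\aaa$, and
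\[\langle x^*\wedge E,x^*\wedge E'\rangle=\frac2t\tr(EE'^\dagger).\]
The Lie bracket of $\g$ is $\lambda=\mu+x^*\wedge D$. We apply \eqref{eqn:moment} to three kinds of endomorphisms.

If $A\in\gl(\aaa)$ is extended by $Ax=0$, then $A\cdot\lambda=A\cdot\mu+x^*\wedge[A,D]$, so
\[\tr(\Ric A)=\tr\Bigl(A\bigl(R_h+\tfrac1{2t}[D,D^\dagger]\bigr)\Bigr).\]
If $A=x^*\otimes x$, then $A\cdot\lambda=-x^*\wedge D$, so $\tr(\Ric A)=-\frac1{2t}\tr(DD^\dagger)$. If $A=x^*\otimes v$ with $v\in\aaa$, then $A\cdot\lambda=-x^*\wedge\mu_v$, so $\tr(\Ric A)=-\frac1{2t}\tr(\mu_vD^\dagger)$.

These endomorphisms and their adjoints span $\gl(\g)$. Since $\Ric$ is self-adjoint, the statement follows.
\end{proof}

Recall that the index of a metric of signature $(p,q)$ is $p-q$.

\begin{theorem}
\label{thm:main}
Let $\g$ be a nilpotent Lie algebra of dimension $n$ with a regular element $x$ satisfying \eqref{eqn:condition}. Let $r$ be the number of Jordan blocks of odd size of $\ad x$ on $\g$. Then for every integer $i$ with $|i|\leq r$ and $i\equiv n\pmod 2$, there is a Ricci-flat metric of index $i$ on $\g$. If $\rank\ad x\geq2$, the metric can be taken to be nonflat.
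\end{theorem}
\begin{proof}
Decompose $\aaa$ into irreducible $\mathfrak{sl}(2,\R)$-modules. Each has a basis $v,Dv,\dotsc,D^av$, with $v$ of weight $-a$. Define a metric $h_0$ on $\aaa$ by declaring the summands to be orthogonal and setting
\[h_0(D^jv,D^kv)=\pm\delta_{j+k,a},\]
with one sign chosen for each summand. A summand of even dimension has index zero, and one of odd dimension has index $1$ or $-1$ according to the sign. Notice that $D$ is self-adjoint and $H$ is skew-adjoint, so $h_0$ has weight zero. Write $*$ for the adjoint relative to $h_0$. The map $A\mapsto A^*$ preserves weights and commutes with $(\ad D)^2$. Set
\[\mathcal S_j=\{A\in\gl(\aaa)_{\geq j}\mid A^*=A\}.\]

For $P\in\mathcal S_0$ close to the identity $I$, consider the metric $h=h_0(P\cdot,\cdot)$, and write $R_P$ for $R_h$. Since $\gl(\aaa)_{\geq0}$ is an associative subalgebra containing $I$, it contains $P^{-1}$. So the tensors $h$ and $h^{-1}$ only have components of nonnegative weight. By (W4), the scalar product induced by $h$ satisfies
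\begin{equation}
\label{eqn:orthogonal}
\langle\nu,\nu'\rangle=0\quad\text{if }\nu\in(\Lambda^2\aaa^*\otimes\aaa)_{\geq j},\ \nu'\in(\Lambda^2\aaa^*\otimes\aaa)_{\geq k},\ j+k>0.
\end{equation}
In addition, $D^\dagger=P^{-1}DP$ lies in $\gl(\aaa)_{\geq2}$. Hence (R2) holds for every $P$.

We now solve (R1). By Proposition~\ref{prop:weight}, $\mu$ only has components of weight at least $2$. For $A\in\gl(\aaa)_{\geq-3}$, the components of $A\cdot\mu$ have weight at least $-1$, so $\tr(R_PA)=0$ by \eqref{eqn:moment} and \eqref{eqn:orthogonal}. This means that $R_P\in\gl(\aaa)_{\geq4}$. The commutator $[D,D^\dagger]$ also lies in $\gl(\aaa)_{\geq4}$. Both operators are self-adjoint for $h$, so their products with $P$ on the left are self-adjoint for $h_0$. Therefore
\[\Psi(P,t)=P\bigl([D,P^{-1}DP]+2tR_P\bigr)\]
defines a smooth map from a neighbourhood of $(I,0)$ in $\mathcal S_0\times\R$ to $\mathcal S_4$.

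We have $\Psi(I,0)=0$, and the derivative of $\Psi$ with respect to $P$ at $(I,0)$ is
\[\mathcal S_0\to\mathcal S_4,\qquad \delta\mapsto[D,[D,\delta]].\]
This map is surjective. Indeed, by (W3) any element of $\mathcal S_4$ has the form $[D,[D,\delta]]$ with $\delta\in\gl(\aaa)_{\geq0}$, and we can replace $\delta$ with $\frac12(\delta+\delta^*)$. By the implicit function theorem there is a smooth curve $P(t)$, defined for small $t$ of either sign, with $P(0)=I$ and $\Psi(P(t),t)=0$. The corresponding metrics $h=h(t)$ satisfy (R1).

It remains to prove (R3). Given $v\in\aaa$, use Lemma~\ref{lemma:tangent} to write $\mu_v=[B,D]$. By (R1) and \eqref{eqn:moment},
\[\tr(\mu_vD^\dagger)=\tr\bigl(B[D,D^\dagger]\bigr)=-2t\tr(BR_h)=-\frac t2\langle B\cdot\mu,\mu\rangle.\]
The endomorphism $B$ may have components of negative weight. However, \eqref{eqn:jacobi} gives
\[D\cdot(B\cdot\mu)=B\cdot(D\cdot\mu)-\mu_v\cdot\mu=0,\]
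so by (W1) all components of $B\cdot\mu$ have nonnegative weight. Hence $\langle B\cdot\mu,\mu\rangle=0$ by \eqref{eqn:orthogonal}.

Thus $g_{h(t),t}$ is Ricci-flat for small $t\neq0$. Its index is a sum of $r$ signs which can be chosen freely, namely the sign $\epsilon$ of $t$ and one sign for each summand of $\aaa$ of odd dimension.

Finally, replace $x$ with $x/\sqrt{|t|}$ and multiply the Lie bracket by $\sqrt{|t|}$. This shows that $(\g,g_{h(t),t})$ is homothetic to the Lie algebra with bracket $x^*\wedge D+\sqrt{|t|}\,\mu$ and metric $g_{h(t),\epsilon}$. As $t\to0$ these data converge to $x^*\wedge D$ and $g_{h_0,\epsilon}$. In the limit, the Koszul formula gives
\[\nabla_uv=\epsilon\,h_0(Du,v)\,x,\qquad \nabla_ux=-Du,\qquad u,v\in\aaa,\]
so that
\[R(u,v)w=\epsilon\bigl(h_0(Du,w)Dv-h_0(Dv,w)Du\bigr),\qquad u,v,w\in\aaa.\]
If $D$ has rank at least two, this is not identically zero. By continuity, $g_{h(t),t}$ is then nonflat for small $t$.
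\end{proof}

In some cases $R_{h_0}$ vanishes, so that one can take $P(t)=I$ and the metric is explicit.

\begin{example}
Let $\g$ be filiform, i.e.\ of dimension $n\geq3$ and step $n-1$, with lower central series $\g=\g^1\supset\g^2\supset\cdots$. For generic $x$, all the maps $\g^j/\g^{j+1}\to\g^{j+1}/\g^{j+2}$ induced by $\ad x$, $1\leq j\leq n-2$, are nonzero. So $\aaa$ is a single Jordan block, with basis $v_j=D^jv_0\in\g^{j+1}$, $0\leq j\leq n-2$.

The vector $v_j$ has weight $2j-n+2$, and $[v_j,v_k]$ is a combination of the $v_l$ with $l>j+k$. Hence all components of $\mu$ have weight at least $n$, and those of $R_{h_0}$ have weight at least $2n$. The largest weight of $\gl(\aaa)$ is $2n-4$, so $R_{h_0}=0$. Thus
\[t\,x^*\otimes x^*+\sum_{j=0}^{n-2}v^j\otimes v^{n-2-j}\]
is Ricci-flat for every $t\neq0$, where $x^*,v^0,\dotsc,v^{n-2}$ is the dual basis.
\end{example}

In the next two examples, we describe a Lie algebra by listing the forms $de^1,\dotsc,de^n$, with $e^{ij}=e^i\wedge e^j$.

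\begin{example}
It is shown in \cite{Conti} that neither of the constructions of that paper applies to
\[(0,0,0,-e^{12},e^{14},e^{15}-e^{23},e^{34}-e^{16},e^{35}+e^{17},e^{47}+e^{56}+e^{28}+e^{13}).\]
The forms $e_1\hook de^k$, $4\leq k\leq9$, are $-e^2,e^4,e^5,-e^6,e^7,e^3$. So $e_1$ has a three-dimensional centralizer, and Theorem~B applies.

The other Lie algebras shown in \cite{Conti} to have no suitable filtration are filiform, with the exception of
\[(0,0,0,-e^{12},e^{13},e^{15}+e^{24},e^{14}+e^{35},e^{26}+e^{37}+e^{45}).\]
Here $e_1+e_2$ has a three-dimensional centralizer.
\end{example}

\begin{example}
On $(0,0,0,0,e^{12},e^{15}+e^{34})$ the element $e_1$ is regular. Its centralizer is not abelian, as it contains $e_3$ and $e_4$. The blocks of $D$ have sizes $3,1,1$, so the second condition of Theorem~A holds.

On the Heisenberg Lie algebra $(0,0,0,0,e^{12}+e^{34})$, by contrast, the sizes are $2,1,1$ and \eqref{eqn:condition} fails.
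\end{example}

\section{Metrics from fixed points}
\label{sec:twostep}
In this section $\g$ is two-step nilpotent. We fix a vector space decomposition $\g=V\oplus\g'$ and set
\[p=\dim\g',\qquad m=\dim V-p=\dim\g-2p,\]
assuming $m>0$. When \eqref{eqn:condition} fails, the Ricci operator of $\aaa$ can have a component of weight two, which the variations used in Theorem~\ref{thm:main} cannot remove. We will cancel it by moving an orthonormal frame slightly off the centralizer of a suitable element.

\begin{lemma}
\label{lemma:frame}
Let $w_0,\dotsc,w_{m-1}\in V$ be linearly independent, and let $\epsilon_0,\dotsc,\epsilon_{m-1}$ be signs such that
\begin{equation}
\label{eqn:frame}
\sum_{i<j}\epsilon_i\epsilon_j\,[w_i,w_j]\otimes[w_i,w_j]=0.
\end{equation}
Then $\g$ has a Ricci-flat metric of index $\sum_i\epsilon_i$.
\end{lemma}
\begin{proof}
Complete the $w_i$ to a basis of $V$ with vectors $v_1,\dotsc,v_p$, and let $z_1,\dotsc,z_p$ be a basis of $\g'$. In terms of the dual basis, define
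\[g=\sum_i\epsilon_i\,w^i\otimes w^i+\sum_a(v^a\otimes z^a+z^a\otimes v^a).\]
Since $\g'$ is isotropic, so is $\ad\g$. Since $\g'$ is central, exact two-forms only involve the $w^i$ and the $v^a$, and each $v^a$ is orthogonal to all of these one-forms. Therefore, for $\xi,\eta\in\g^*$,
\[g(d\xi,d\eta)=\sum_{i<j}\epsilon_i\epsilon_j\,\xi([w_i,w_j])\,\eta([w_i,w_j])=0.\]
The statement follows from \eqref{eqn:ricci}.
\end{proof}

For a subspace $U\subset V$, set $e(U)=\dim U-\dim[U,U]$. Notice that $e(V)=m$.

\begin{lemma}
\label{lemma:onto}
Let $U$ be minimal among the subspaces of $V$ with $e(U)\geq m$. Then there is a nonzero $y\in U$ such that $[y,U]=[U,U]$.
\end{lemma}
\begin{proof}
Set $Y=[U,U]$. As $U\neq0$, the statement is clear if $Y=0$. Assume $Y\neq0$, and suppose that $\ad y\colon U\to Y$ is never surjective. Its rank is constant on some nonempty open set $\Omega\subset U$. Shrinking $\Omega$, we find a smooth map $\alpha\colon\Omega\to Y^*\setminus\{0\}$ such that
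\begin{equation}
\label{eqn:alpha}
\alpha(y)([y,w])=0,\qquad y\in\Omega,\ w\in U.
\end{equation}
Shrinking $\Omega$ again, we may assume by the constant rank theorem that $\alpha$ is a submersion onto a submanifold $\Sigma\subset Y^*$, of dimension $s$ say. Fix $y_0\in\Omega$ and set
\[\alpha_0=\alpha(y_0),\qquad N=\alpha^{-1}(\alpha_0),\qquad T=T_{y_0}N\subset U,\qquad B=T_{\alpha_0}\Sigma\subset Y^*.\]
Then $T$ has codimension $s$ and $B$ has dimension $s$.

We have $\alpha_0([y,U])=0$ for all $y\in N$, hence
\begin{equation}
\label{eqn:radical}
\alpha_0([T,U])=0.
\end{equation}
Take $w\in T$, and differentiate \eqref{eqn:alpha} at a point $y\in N$ in a direction $v\in U$. This gives
\[d\alpha_y(v)([y,w])+\alpha_0([v,w])=0.\]
The second term vanishes by \eqref{eqn:radical}, and $d\alpha_y$ has image $B$. Thus $\beta([y,w])=0$ for all $\beta\in B$, $y\in N$ and $w\in T$. Differentiating along $N$, we find that $B$ annihilates $[T,T]$.

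It follows that $\dim[T,T]\leq\dim Y-s$, so $e(T)\geq e(U)$. By minimality $T=U$. Then \eqref{eqn:radical} gives $\alpha_0=0$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:twostep}
If $m>p$, then $\g$ has a Ricci-flat metric of signature $(\dim\g-p-1,\,p+1)$.
\end{theorem}
\begin{proof}
Let $U$ and $y$ be as in Lemma~\ref{lemma:onto}. Set $Y=[U,U]$ and $k=\dim Y$, so that $k\leq p\leq m-1$. The kernel $K$ of $\ad y\colon U\to Y$ contains $y$ and has dimension $e(U)\geq m$. Choose $u_1,\dotsc,u_{m-1}\in K$ such that $y,u_1,\dotsc,u_{m-1}$ are linearly independent. Choose also a linear map $\rho\colon Y\to U$ with $[y,\rho z]=z$ for all $z\in Y$.

Fix an auxiliary positive definite scalar product on $Y$, and use it to identify $Y\otimes Y$ with the endomorphisms of $Y$. Let $z_1,\dotsc,z_k$ be an orthonormal basis, and set $z_i=0$ for $k<i\leq m-1$. Given $\delta>0$ and a self-adjoint endomorphism $S$ of $Y$, define
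\[w_0=\frac1\delta\,y,\qquad w_i=u_i+\delta\rho(Sz_i),\quad1\leq i\leq m-1.\]
These vectors are linearly independent, because $K\cap\rho(Y)=0$. We have $[w_0,w_i]=Sz_i$, whence
\[\sum_{i\geq1}[w_0,w_i]\otimes[w_0,w_i]=S^2.\]
On the other hand,
\[Q(\delta S)=\sum_{1\leq i<j}[w_i,w_j]\otimes[w_i,w_j]\]
is positive semidefinite and depends polynomially on $\delta S$. With $\epsilon_0=-1$ and $\epsilon_i=1$ for $i\geq1$, equation \eqref{eqn:frame} becomes
\[S^2=Q(\delta S).\]

Choose $c>0$ with $\|Q(0)\|<c^2$ in the operator norm, and let $\mathcal B$ be the closed ball of radius $c$ in the space of self-adjoint endomorphisms of $Y$. For small $\delta$, we have $\|Q(\delta S)\|\leq c^2$ for all $S\in\mathcal B$. The positive semidefinite square root then defines a continuous map
\[\mathcal B\to\mathcal B,\qquad S\mapsto Q(\delta S)^{1/2}.\]
By Brouwer's theorem this map has a fixed point, which solves \eqref{eqn:frame}. Lemma~\ref{lemma:frame} gives a Ricci-flat metric of index $m-2$, which is the stated signature.
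\end{proof}

\section{Proofs of Theorems A, B and C}
We now verify the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:twostep} in the cases listed in the introduction. Every metric on an abelian Lie algebra is flat, so we assume that $\g$ is not abelian.

\begin{proof}[Proof of Theorem A]
If the centralizer $\cc_1$ is abelian, then \eqref{eqn:condition} holds trivially.

In general, set $M_k=(\cc_k\cap\aaa)/(\cc_{k+1}\cap\aaa)$. Its dimension is the number of Jordan blocks of size $k$ of $D$, or equivalently of $\ad x$ acting on $\g/\R x\cong\aaa$. By Proposition~\ref{prop:weight}, the Lie bracket induces maps $M_k\times M_l\to M_{k+l}$, and \eqref{eqn:condition} says that they all vanish. If one of them is nonzero, then $M_k$, $M_l$ and $M_{k+l}$ are nonzero, and skew-symmetry gives $\dim M_k\geq2$ in the case $k=l$. So there are three distinct blocks of sizes $k$, $l$ and $k+l$.

Hence either hypothesis implies \eqref{eqn:condition}, and Theorem~\ref{thm:main} applies.
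\end{proof}

\begin{proof}[Proof of Theorem B]
In each case we find a regular element with abelian centralizer.

1. If some element has a centralizer of dimension at most three, then so does every regular element $x$. The centralizer of $x$ contains $x$ and a nonzero element of $\g'$ which is central in $\g$. These two elements are linearly independent and central in $\cc_1$. So the center of $\cc_1$ has codimension at most one, which forces $\cc_1$ to be abelian.

Now let $\g$ have dimension $n$ and step $s$. For each $1\leq j\leq s-1$, the map $\g^j/\g^{j+1}\to\g^{j+1}/\g^{j+2}$ induced by $\ad x$ is nonzero for $x$ outside a proper subspace of $\g$. Thus for generic $x$ we have $\rank\ad x\geq s-1$, and the centralizer has dimension at most $n-s+1$. This is at most three for filiform ($s=n-1$) and quasi-filiform ($s=n-2$) Lie algebras.

2. Let $x$ be regular, and choose $y$ such that $x,y$ induce a basis of $\g/\g'$. Then $[x,y]$ spans $\g^2/\g^3$, which is nonzero. Hence the centralizer of $x$ is contained in $\R x\oplus\g'$, and it equals $\R x\oplus(\g'\cap\ker\ad x)$. This is abelian because $\g'$ is abelian.

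3. Let $\g\otimes\mathbb C$ be the nilradical of a Borel subalgebra of the complex semisimple Lie algebra $\mathfrak s$. By \cite{Kostant}, an element of $\g\otimes\mathbb C$ with a nonzero component along each simple root space is principal nilpotent, and its centralizer in $\mathfrak s$ is abelian. The elements of $\g$ with this property form a nonempty Zariski-open subset of $\g$, which therefore contains a regular element.
\end{proof}

\begin{proof}[Proof of Theorem C]
In the notation of Section~\ref{sec:twostep}, the inequality $3p<\dim\g$ is equivalent to $m>p$. So Theorem~\ref{thm:twostep} applies.
\end{proof}

\end{document}
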